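\documentclass[reqno, 10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\CH}{{\rm CH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\nn}{\texorpdfstring{\!\!}{}}

\begin{document}

\title{On the vanishing locus of the Faber--Pandharipande cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $0$, we determine the largest dimension of a family of genus $g$ curves along which the $0$-cycle $K \times K - (2g - 2)K_{\Delta}$ vanishes. It is $2g$ for $g = 3, 4, 6$, and $2g - 1$ for every other $g \geq 2$. We also classify the families of dimension $2g$, and bound the vanishing loci of the analogous cycles on higher powers of a curve.
\end{abstract}
\maketitle

\section*{\bf Introduction}

\noindent To a smooth projective curve $C$ of genus $g \geq 2$, with canonical class $K$, one attaches the Faber--Pandharipande cycle
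\begin{equation*}
Z := K \times K - (2g - 2)K_{\Delta} \in \CH^2(C \times C).
\end{equation*}
It vanishes for $g \leq 3$. Green and Griffiths \cite{GG03} showed that it is non-zero for the generic complex curve of genus $g \geq 4$. Yin \cite{Yin13} extended this to every characteristic, by proving that two classes $q_1^2$ and $q_2$ on the generic Jacobian are linearly independent. At the other extreme, the Bloch--Beilinson conjectures predict that $Z = 0$ for curves over $\overline{\mathbb{Q}}$, which Qiu \cite{Qiu24} has verified for Shimura curves. The problem of describing the vanishing locus of $Z$ is raised in \cite{Yin13}, Remark~1.4.

We find the dimension of this locus in characteristic $0$. Let $t(C)$ be the transcendence degree over $\mathbb{Q}$ of the field of moduli of $C$. Thus $0 \leq t(C) \leq 3g - 3$, and the theorem of Green and Griffiths concerns the case $t(C) = 3g - 3$.

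\medskip
\noindent {\it Theorem A.} --- Suppose $t(C) \geq 2g$. Then $Z = 0$ if and only if $C$ is a smooth plane quartic, a curve of genus $4$ with a vanishing theta-null, or a smooth plane quintic.
\medskip

The three exceptional families have exactly $2g$ moduli. Since $Z$ also vanishes on the hyperelliptic locus, we get the optimal bound in each genus.

\medskip
\noindent {\it Corollary.} --- The largest dimension of an irreducible subvariety of $\mathscr{M}_g$ along which $Z$ vanishes is $2g$ if $g \in \{3, 4, 6\}$, and $2g - 1$ otherwise.
\medskip

For example, $Z \neq 0$ for the generic trigonal curve of any genus $g \geq 4$, and for the generic member of any subvariety of $\mathscr{M}_g$ of codimension at most $g - 4$. For all curves in Theorem~A other than the exceptions, we also prove Yin's stronger statement that $q_1^2$ and $q_2$ are independent ({\it cf.}~Corollary~\ref{indep}). The bound has a counterpart for the Ceresa cycle, due to Pirola and Zucconi \cite{PZ03}. There the cycle is detected by a normal function, whereas $Z$ has trivial Abel--Jacobi image.

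Recently Drakengren \cite{Dra26} introduced the $0$-cycles
\begin{equation*}
Z_n := \sum_{I \subset \{1, \ldots, n\}} (-1)^{|I|} \, \Delta_{I, *}(e) \times \prod_{i \notin I} e \in \CH^n(C^n), \qquad e := \frac{K}{2g - 2},
\end{equation*}
where $\Delta_I \colon C \to C^I$ is the diagonal and the term $I = \emptyset$ is $e^{\times n}$. The cycle $Z_2$ is a non-zero multiple of $Z$. She proved that $Z_n \neq 0$ for a very general curve of genus $g \geq 2n$. This is the case $t(C) = 3g - 3$ of our second result.

\medskip
\noindent {\it Theorem B.} --- If $n \geq 2$ and $t(C) \geq 2g + 2n - 3$, then $Z_n \neq 0$.
\medskip

After passing to the Jacobian as in \cite{Yin13}, the proof has three steps.

\medskip
\noindent {\it Step 1: a rank condition.} --- Suppose the cycle vanishes along $Y \subset \mathscr{M}_g$, and let $A \subset H^0(2K)$ be the conormal space of $Y$. We use an infinitesimal invariant in the sense of Voisin \cite{Voi94} and, as in \cite{GG03}, evaluate it on Schiffer variations. These need not be tangent to $Y$. However, suitable sums of the resulting tensors are, and on them the invariant is a Pfaffian of the Gauss--Wahl map. This bounds the ranks of a family of alternating forms.

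\medskip
\noindent {\it Step 2: an interpolation argument.} --- The spaces $H^0(K)$ and $A$ together form a space of sections of the bundle of $1$-jets of $K$. The rank condition says that general points fail to impose independent conditions on this space. That is impossible when $A$ is small, and Theorem~B follows.

\medskip
\noindent {\it Step 3: the borderline case.} --- When $n = 2$ and $\dim Y = 2g$, we project from $g - 4$ general points and study the zeros of the one remaining element of $A$. Mumford's theorem on special divisors reduces us to plane quintics and trigonal curves. The latter are treated by hand.

\medskip
\noindent {\it Note on the scope.} --- Our method needs characteristic $0$, so in positive characteristic the theorem of \cite{Yin13} is not improved. We do not classify the vanishing loci of dimension $2g - 1$ ({\it cf.}~Remark~\ref{open}), and we do not claim that Theorem~B is optimal for $n \geq 3$.

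\medskip
\noindent {\it Notation and conventions.} --- Curves are smooth and projective over an algebraically closed field of characteristic $0$. Chow groups have $\mathbb{Q}$-coefficients. If $U$ is a space of sections of a vector bundle and $D$ is an effective divisor, then $U(-D)$ is the subspace of sections vanishing on $D$.

\medskip
\section{\bf Passage to the Jacobian}
\medskip

\subsection{\nn} Let $J$ be the Jacobian of $C$, and fix $x_0 \in C$. For $z \in C$, let $\langle z \rangle \in \CH^1(J)$ be the class of the Poincar\'e bundle restricted to $\{\mathscr{O}_C(z - x_0)\} \times J$. Writing $K = z_1 + \cdots + z_{2g - 2}$, we set
\begin{equation} \label{defq}
q_l := \frac{1}{2 \cdot l!} \sum_i \langle z_i \rangle^l \in \CH^l(J), \qquad l \geq 1.
\end{equation}
These are Polishchuk's classes \cite{Pol07}, since the theta divisor restricts to $K/2 + x_0$ on $C$. They do not depend on the chosen canonical divisor, and they are defined in families of pointed curves.

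Give $q_l$ degree $l$. We call a homogeneous polynomial of degree $n$ in $q_1, \ldots, q_n$ {\it monic} if its coefficient of $q_1^n$ is non-zero. The rule $(y_1, \ldots, y_n) \mapsto \langle y_1 \rangle \cdots \langle y_n \rangle$ is induced by a correspondence from $C^n$ to $J$. It sends $Z$ to $4\big(q_1^2 - (2g - 2)q_2\big)$, and $Z_n$ to
\begin{equation*}
\frac{q_1^n}{(g - 1)^n} + \sum_{l = 1}^n (-1)^l \binom{n}{l} \frac{l! \, q_l \, q_1^{n - l}}{(g - 1)^{n - l + 1}}.
\end{equation*}
Here the coefficient of $q_1^n$ is $(1 - n)/(g - 1)^n$. So if $Z_n = 0$, then a monic polynomial of degree $n$ vanishes for every choice of $x_0$.

In the next statement, `{\it $x_0$ is generic\/}' means that we extend scalars to an algebraic closure of the function field of $C$ and take the tautological point.

\subsection{\it Theorem} \label{main} --- {\it Let $x_0$ be generic, and suppose that a monic polynomial of degree $n \geq 2$ vanishes in $\CH^n(J)$. Then:}

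\smallskip
\noindent (i) {\it $t(C) \leq 2g + 2n - 4$;}

\smallskip
\noindent (ii) {\it if $n = 2$ and $t(C) = 2g$, then $C$ is one of the three exceptions of Theorem~A.}

\medskip
This gives Theorem~B and one direction of Theorem~A. The other direction is contained in the following elementary facts. For (i), see also \cite{Qiu24}.

\subsection{\it Proposition} \label{vanish} --- {\it We have $Z = 0$ in each of the following cases:}

\smallskip
\noindent (i) {\it $K = (2g - 2)w$ for a point $w \in C$, for instance if $C$ is hyperelliptic;}

\smallskip
\noindent (ii) {\it $C$ is a smooth plane curve;}

\smallskip
\noindent (iii) {\it $g = 4$ and $C$ has a vanishing theta-null.}

\begin{proof}
Case (i) is immediate. If $C$ lies on a smooth surface $X$, then by the excess intersection formula the diagonal of $X$ restricts to $\Delta_* c_1(N_{C/X})$ on $C \times C$. For a plane curve of degree $d$ with hyperplane class $H$, this reads $d \, \Delta_*H = H \times H$. As $K = (d - 3)H$, we get (ii).

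For a canonical curve of genus $4$ on $\mathbb{P}^1 \times \mathbb{P}^1$, with trigonal pencils $F_1$ and $F_2$, it reads $3K_{\Delta} = F_1 \times F_2 + F_2 \times F_1$. Hence $Z = (F_1 - F_2) \times (F_1 - F_2)$. Specializing to $F_1 = F_2$ gives (iii).
\end{proof}

The corollary in the introduction follows as well. Indeed, a very general member of a subvariety $Y \subset \mathscr{M}_g$ has $t(C) \geq \dim Y$, and the hyperelliptic locus has dimension $2g - 1$.

\subsection{\it Corollary} \label{indep} --- {\it Suppose that $t(C) \geq 2g$ and that $C$ is not one of the three exceptions. For generic $x_0$, the classes $q_1^2$ and $q_2$ are linearly independent.}

\begin{proof}
By Theorem~\ref{main}, the only relation left to exclude is $q_2 = 0$. If it holds for generic $x_0$, it holds for all base points by specialization. Taking the base points $z_j$ and adding, we obtain
\begin{equation*}
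0 = \sum_{i, j} \big(\langle z_i \rangle - \langle z_j \rangle\big)^2 = -8\big(q_1^2 - (2g - 2)q_2\big).
\end{equation*}
This is a monic relation, which contradicts Theorem~\ref{main}.
\end{proof}

\subsection{\it Remark} \label{open} --- The curves carrying a differential with a single zero form a locus of dimension $2g - 1$, with three components when $g \geq 4$ \cite{KZ03}. So the hyperelliptic locus is not the only one to attain the bound. Plane sextics give a further example in genus $10$. We do not know whether, for large $g$, the three components are the only vanishing loci of dimension $2g - 1$.

\medskip
\section{\bf An infinitesimal rank condition}
\medskip

\subsection{\nn} \label{setup} For the rest of the paper we assume the hypothesis of Theorem~\ref{main}, and we call the monic polynomial $Q$. Let $Y \subset \mathscr{M}_g$ be the closure over $\overline{\mathbb{Q}}$ of the moduli point of the curve, so that $\dim Y = t(C)$. We add a level $3$ structure and extend scalars to $\mathbb{C}$. Let $\mathscr{C}$ and $\mathscr{J}$ be the universal curve and Jacobian over the moduli space of pointed curves. Chow groups inject under field extensions. By spreading out, the relation $Q = 0$ therefore holds in $\CH^n(\mathscr{J}_S)$, for a smooth dense open subset $S$ of the preimage of $Y$.

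From now on $C$ denotes a very general complex member of $Y$. We put
\begin{equation*}
V := H^0(C, K), \qquad A := N^*_{Y, [C]} \subset H^0(C, 2K), \qquad c := \dim A = 3g - 3 - \dim Y.
\end{equation*}
For $\omega = f(u)\,du \in V$, write $\omega' := f'(u)\,du^2$. The value of $\omega'$ at a zero of $\omega$ is intrinsic. So is the Gauss--Wahl map
\begin{equation*}
W(\omega, \eta) := \omega\eta' - \eta\omega' \in H^0(3K).
\end{equation*}
For a linear form $\lambda \in H^0(3K)^*$, set $V_{\lambda} := \{\omega \in V : \lambda(\omega A) = 0\}$. The following proposition is the only consequence of the relation $Q = 0$ that we shall use.

\subsection{\it Proposition} \label{rank} --- (i) {\it For every reduced effective divisor $D$, the map}
\begin{equation*}
V(-D) \to H^0(2K|_D)\big/A|_D, \qquad \omega \mapsto \omega'|_D,
\end{equation*}
{\it has rank less than $n$.}

\smallskip
\noindent (ii) {\it For every $\lambda \in H^0(3K)^*$, the alternating form $\lambda \circ W$ on $V_{\lambda}$ has rank less than $2n$.}

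\subsection{\nn} In either part, the proof involves only a finite set $\Sigma \subset C$. Choose $x_0 \notin \Sigma$ with $(C, x_0) \in S$. Choose $\eta \in V$ with simple zeros, none of which lies in $\Sigma$. Over an \'etale neighbourhood of $(C, x_0)$ in the moduli space, $\eta$ extends to a relative form whose zeros are sections $z_i$. Formula (\ref{defq}) holds over this neighbourhood.

The tangent space to the moduli space is $T := H^1\big(T_C(-x_0)\big) = H^0(2K + x_0)^*$. The tangent space $T'$ to $S$ is the annihilator of $A$. Consider the exact sequence
\begin{equation} \label{cotangent}
0 \to T^* \otimes \mathscr{O}_J \to \Omega_{\mathscr{J}}|_J \to \Omega_J \to 0.
\end{equation}
Since $H^l(\mathscr{O}_J) = \wedge^l V^*$, it gives a homomorphism of commutative rings
\begin{equation*}
\mathscr{R} := \bigoplus_l \wedge^l T^* \otimes \wedge^l V^* \to \bigoplus_l H^l\big(J, \Omega^l_{\mathscr{J}}|_J\big).
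\end{equation*}
The target receives the Hodge cycle class map from $\CH(\mathscr{J})$, which is also a ring homomorphism.

For a section $z$, the class of $\langle z \rangle$ maps to zero in $H^1(\Omega_J)$. It is thus the image of some $\delta_z \in T^* \otimes V^*$. Substituting $\delta_{z_i}$ for $\langle z_i \rangle$ in (\ref{defq}), we get an element $\delta \in \mathscr{R}$ of degree $n$ that represents the class of $Q$. We view it as a linear form on $\wedge^n T \otimes \wedge^n V$.

Fix a local coordinate $u$ at each $p \in \Sigma$. The Schiffer variation $\xi_p \in T$ is the linear form $a \mapsto a(p)$ on $H^0(2K + x_0)$. By a {\it Schiffer tensor} we mean an element
\begin{equation*}
\phi = \xi_{p_1} \wedge \cdots \wedge \xi_{p_n} \otimes \omega_1 \wedge \cdots \wedge \omega_n, \quad \textrm{with } p_k \in \Sigma \textrm{ and } \omega_j(p_k) = 0 \textrm{ for all } j, k.
\end{equation*}
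The value of an element of $\mathscr{R}$ on $\phi$ depends only on its restriction to the spans of the $\xi_{p_k}$ and of the $\omega_j$. This restriction is a ring homomorphism.

\subsection{\it Lemma} \label{zero} --- {\it If a linear combination $\Phi$ of Schiffer tensors lies in $\wedge^n T' \otimes \wedge^n V$, then $\delta(\Phi) = 0$.}

\begin{proof}
The restriction of $\delta$ to $T'$ lies in the kernel of
\begin{equation*}
\wedge^n T'^* \otimes H^n(\mathscr{O}_J) \to H^n\big(J, \Omega^n_{\mathscr{J}_S}|_J\big).
\end{equation*}
Use the spectral sequence of the filtration on $\Omega^n_{\mathscr{J}_S}|_J$ defined by (\ref{cotangent}) over $S$. The kernel is accounted for by the differentials $d_r$ coming from $\wedge^{n - r}T'^* \otimes H^{n - 1}(\Omega_J^r)$. Multiplication by $2$ on $\mathscr{J}_S$ acts as $2^{n - 1 + r}$ on this source and as $2^n$ on the target. So only $d_1$ contributes.

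The image of $d_1$ lies in the ideal generated by the Kodaira--Spencer forms
\begin{equation*}
\nabla\omega \in T^* \otimes V^*, \qquad \nabla\omega(\xi, \omega_1) = \xi(\omega\omega_1),
\end{equation*}
restricted to $T'$, for $\omega \in V$. Hence $\delta$ agrees on $\wedge^n T' \otimes \wedge^n V$ with an element of the ideal of $\mathscr{R}$ generated by the $\nabla\omega$. This ideal kills every Schiffer tensor, because $\nabla\omega(\xi_{p_k}, \omega_j) = \omega(p_k)\omega_j(p_k) = 0$.
\end{proof}

For $n = 2$, the next formula is essentially the computation of \cite{GG03}. On the Jacobian it has a short proof.

\subsection{\it Lemma} \label{formula} --- {\it There is a constant $\kappa \neq 0$ such that $\delta(\phi) = \kappa \det\big(\omega_j'(p_k)\big)$ for every Schiffer tensor $\phi$.}

\begin{proof}
Signs below are independent of all choices. Let $p \in \Sigma$ and $\omega \in V(-p)$. The vector $\xi_p$ lifts to a meromorphic section $v$ of $T_{\mathscr{C}}|_C$ that is tangent to the section $x_0$, and whose only pole has principal part $\pm u^{-1}\partial_u$ at $p$. For a section $z$ not passing through $p$, let
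\begin{equation*}
\dot{z} := dz(\xi_p) - v(z) \in T_zC
\end{equation*}
be its velocity relative to $v$. In particular $\dot{x}_0 = 0$.

The product $v \otimes \omega$ is holomorphic, so by Serre duality it is a linear form on $H^1(\Omega_{\mathscr{C}}|_C)$. If $h$ is a local equation of the section $z$, the value of this form on the class of $z$ is $\pm{\rm Res}_z\big(\omega \, v(h)/h\big) = \pm\omega(\dot{z})$. The pull-back of $\langle z \rangle$ to $\mathscr{C}$ is $\pm(z - x_0)$, up to a class from the base. Therefore
\begin{equation} \label{velocity}
\delta_z(\xi_p, \omega) = \pm\omega(\dot{z}).
\end{equation}

Let $\dot{\eta}$ be the derivative of the relative form $\eta$ along $v$. In local coordinates, if $v = \partial_{\tau} + \chi\partial_u$ and $\eta = f\,du$, then $\dot{\eta} = \big(\partial_{\tau}f + \partial_u(\chi f)\big)du$. The meromorphic form $\omega\dot{\eta}/\eta$ has residue $-\omega(\dot{z}_i)$ at $z_i$. Its only other possible pole is $p$, where $\dot{\eta}/\eta = \pm u^{-2} + O(u^{-1})$. The residue theorem gives
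\begin{equation} \label{sum}
\sum_i \delta_{z_i}(\xi_p, \omega) = \pm\omega'(p).
\end{equation}

Now restrict to the spans of the $\xi_{p_k}$ and the $\omega_j$. By (\ref{velocity}), each $\delta_{z_i}$ becomes a bilinear form of rank at most $1$, so its square becomes zero. Thus the monomials of $Q$ involving some $q_l$ with $l \geq 2$ contribute nothing. By (\ref{sum}), the monomial $q_1^n$ contributes a fixed non-zero multiple of the determinant.
\end{proof}

\subsection{\it Proof of Proposition~\ref{rank}} --- (i) Take $\Sigma = D$. If the rank were at least $n$, there would be $\omega_1, \ldots, \omega_n \in V(-D)$ and vectors $\xi_k = \sum_{p \in D} \mu_{k, p}\,\xi_p \in T'$ with
\begin{equation*}
\det\Big(\sum_{p \in D} \mu_{k, p}\,\omega_j'(p)\Big)_{j, k} \neq 0.
\end{equation*}
The tensor $\xi_1 \wedge \cdots \wedge \xi_n \otimes \omega_1 \wedge \cdots \wedge \omega_n$ is a combination of Schiffer tensors. By Lemma~\ref{formula}, the value of $\delta$ on it is $\kappa$ times this determinant. This contradicts Lemma~\ref{zero}.

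(ii) Write $\lambda = \sum_{p \in \Sigma} \mu_p \, \ev_p$ as a finite combination of evaluations. On $V$, let $\ev_p$ and $\ev_p'$ denote $\omega \mapsto \omega(p)$ and $\omega \mapsto \omega'(p)$, so that $\lambda \circ W = \sum \mu_p \, \ev_p \wedge \ev_p'$. Let $U \subset V_{\lambda}$ be a subspace of dimension $2n$, and let $\sigma$ generate $\wedge^{2n}U$. By the definition of $V_{\lambda}$, the element
\begin{equation*}
\theta := \sum_{p \in \Sigma} \mu_p \, \xi_p \otimes \ev_p \in T \otimes U^*
\end{equation*}
lies in $T' \otimes U^*$. Contracting $\theta^n \in \wedge^n T' \otimes \wedge^n U^*$ with $\sigma$ gives, up to a non-zero constant,
\begin{equation*}
\Phi := \sum_{I \subset \Sigma, \, |I| = n} \mu_I \, \xi_I \otimes (\ev_I \,\lrcorner\, \sigma) \in \wedge^n T' \otimes \wedge^n U.
\end{equation*}
Here the index $I$ indicates the product, or exterior product, over $p \in I$. Each contraction $\ev_I \,\lrcorner\, \sigma$ is zero or is a product of $n$ forms vanishing on $I$. So $\Phi$ is a combination of Schiffer tensors, and the two lemmas give
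\begin{equation*}
\sum_I \mu_I \, (\ev_I \wedge \ev_I')(\sigma) = 0.
\end{equation*}
Up to sign, the left-hand side is the Pfaffian of $\lambda \circ W$ on $U$. Thus $\lambda \circ W$ is degenerate on every such $U$. \qed

\medskip
\section{\bf Interpolation in the jet bundle}
\medskip

\subsection{\nn} Let $E$ be the bundle of $1$-jets of sections of $K$. It is an extension
\begin{equation} \label{jets}
0 \to K^{\otimes 2} \to E \to K \to 0,
\end{equation}
which does not split, since a line bundle of non-zero degree has no holomorphic connection. Each $\omega \in V$ has a jet $j^1\omega \in H^0(E)$, given locally by $(\omega, \omega')$. We set
\begin{equation*}
\Lambda := j^1V \oplus A \subset H^0(E), \qquad \dim \Lambda = g + c.
\end{equation*}
In $H^0(\det E) = H^0(3K)$ we have, for $a, \tilde{a} \in A$,
\begin{equation*}
j^1\omega \wedge j^1\eta = W(\omega, \eta), \qquad j^1\omega \wedge a = \omega a, \qquad a \wedge \tilde{a} = 0.
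\end{equation*}
For $\lambda \in H^0(3K)^*$, let $b_{\lambda}$ be the alternating form $(s, \tilde{s}) \mapsto \lambda(s \wedge \tilde{s})$ on $\Lambda$. Let $\rho(\lambda)$ be the rank of the pairing $(\omega, a) \mapsto \lambda(\omega a)$ on $V \times A$. For a line subbundle $L \subset E$, write $\Lambda_L := \Lambda \cap H^0(L)$.

If $D$ is reduced and imposes $2\deg D$ conditions on $\Lambda$, then for $\lambda = \sum_{p \in D} \ev_p$ the form $b_{\lambda}$ has rank $2\deg D$ and kernel $\Lambda(-D)$. The idea of measuring the independence of lines by alternating forms is borrowed from the theory of matroid parity ({\it cf.}~\cite{Lov89}).

\subsection{\it Lemma} \label{bounds} --- (i) {\it For every $\lambda$, we have $\rk b_{\lambda} \leq 2\rho(\lambda) + 2n - 2$.}

\smallskip
\noindent (ii) {\it For every line subbundle $L \subset E$, we have $\dim \Lambda_L \leq c + 1$.}

\begin{proof}
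The subspace $A$ is isotropic for $b_{\lambda}$, with orthogonal $A^{\perp} = j^1V_{\lambda} \oplus A$. Hence
\begin{equation*}
\rk b_{\lambda} = 2\rho(\lambda) + \rk\big(b_{\lambda}|_{A^{\perp}}\big) = 2\rho(\lambda) + \rk\big(\lambda \circ W|_{V_{\lambda}}\big),
\end{equation*}
and (i) follows from Proposition~\ref{rank}~(ii). Two independent forms have a non-zero Wronskian. So $\Lambda_L \cap j^1V$ has dimension at most $1$, which gives (ii).
\end{proof}

\subsection{\it Lemma} \label{interp} --- {\it Let $1 \leq m \leq \frac{1}{2}\dim \Lambda$. If $m$ general points impose fewer than $2m$ conditions on $\Lambda$, then there is a line subbundle $L \subset E$ with $\dim \Lambda_L \geq \dim \Lambda - m + 1$.}

\begin{proof}
We may take $m$ minimal. The case $m = 1$ is clear, so let $m \geq 2$. For a general divisor $D$ of degree $m - 1$, the space $\Lambda(-D)$ has dimension $\dim \Lambda - 2m + 2 \geq 2$. It has rank $1$ at a general point, so it spans a line subbundle $L_D$.

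Write $D = D' + p$ and $\Lambda' := \Lambda(-D')$. For general $p$, the evaluation $\Lambda' \to E_p$ is onto and defines a line in $\mathbb{P}(\Lambda'^*)$. Any two of these lines meet. They span $\mathbb{P}(\Lambda'^*)$, which has dimension at least $3$, so they are not coplanar. They therefore have a common point. This point is a hyperplane of $\Lambda'$ that contains $\Lambda'(-p)$ for general $p$, and hence spans a line subbundle. That subbundle must be $L_{D' + p}$.

Thus $L_D$ does not depend on $p$. By symmetry it is a fixed subbundle $L$. Finally $\Lambda_L(-D) = \Lambda(-D) \neq 0$, and the $m - 1$ general points of $D$ impose independent conditions on $\Lambda_L$. The bound follows.
\end{proof}

\subsection{\it Proof of Theorem~\ref{main}~{\rm (i)}} --- Suppose $\dim Y \geq 2g + 2n - 3$, that is, $c \leq g - 2n$. Put $m := c + n$, so that $2m \leq \dim \Lambda$. As $\rho(\lambda) \leq c$, Lemma~\ref{bounds}~(i) shows that every $b_{\lambda}$ has rank less than $2m$. So $m$ general points impose fewer than $2m$ conditions on $\Lambda$. Lemma~\ref{interp} provides $L$ with
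\begin{equation*}
\dim \Lambda_L \geq g - n + 1 \geq c + n + 1,
\end{equation*}
which contradicts Lemma~\ref{bounds}~(ii). \qed

\medskip
\section{\bf Families with \texorpdfstring{$2g$}{2g} moduli}
\medskip

\subsection{\nn} It remains to prove Theorem~\ref{main}~(ii). We now have $n = 2$, $\dim Y = 2g$ and $c = g - 3$. The case $g = 2$ cannot occur and the case $g = 3$ is clear, so we assume $g \geq 4$.

Hyperelliptic curves have $2g - 1$ moduli. By the Hurwitz formula, curves with a map of degree at least $2$ onto a curve of positive genus have at most $2g - 2$ moduli. So $C$ is of neither kind. We first treat genus $4$ and trigonal curves, and then all other curves.

\subsection{\it Case \texorpdfstring{$g = 4$}{g = 4}} --- Suppose $C$ has no vanishing theta-null. Then it is embedded in $\mathbb{P}^1 \times \mathbb{P}^1$ by two functions $x, y$ of degree $3$. Let $a$ span $A$.

Let $D = \{y = y_0\}$ be a general fiber of $y$. We have $V(-D) = (y - y_0)\,V(-D_{\infty})$, where $D_{\infty}$ is the polar divisor of $y$. The derivatives of these forms along $D$ are the $\eta\,dy|_D$ with $\eta \in V(-D_{\infty})$. They form a space of dimension $2$, since $h^0(K - 2D) = 0$. By Proposition~\ref{rank}~(i), we get $a|_D = \eta\,dy|_D$ for some $\eta \in V$.

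A holomorphic form has trace zero on $\mathbb{P}^1$. Hence the function $a/dy^2$ sums to zero over the general fiber of $y$. If $a$ were non-zero at a simple ramification point of $y$, this sum would have a pole. So $a$ vanishes at all such points. There are at least $10$ of them, since otherwise $y$ would have at most $10$ branch points and $C$ at most $7$ moduli.

The same holds for $x$, whose ramification points are distinct from those of $y$. Then $a$ has at least $20$ zeros, although $\deg 2K = 12$. This contradiction shows that $C$ has a vanishing theta-null.

\subsection{\it Lemma} \label{conormal} --- {\it Let $f$ be a non-constant rational function on the general member $C$ of a family dominating $Y$, defined on the whole family. If $\eta \in V$ and $\eta\,df$ is holomorphic, then $\eta\,df \in A$.}

\begin{proof}
Lift a tangent vector $\partial_{\tau}$ of the base to the meromorphic vector field $v$ along $C$ with $v(f) = 0$. The pole orders of $f$ are locally constant in the family. So near a pole, a root of $1/f$ is a relative coordinate and $v$ is regular. Elsewhere, the vertical part of $v$ is locally $-(\partial_{\tau}f/\partial_uf)\,\partial_u$. The Kodaira--Spencer class therefore pairs with $\eta\,df$ as a sum of residues of the locally holomorphic forms $\partial_{\tau}f \cdot \eta$. This sum is zero.
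\end{proof}

\subsection{\it Proposition} \label{trigonal} --- {\it If $g \geq 5$, then $C$ is not trigonal.}

\begin{proof}
Suppose $x \colon C \to \mathbb{P}^1$ has degree $3$, is unramified over $\infty$, and has fiber class $F$. The canonical curve lies on a scroll of type $(m_1, m_2)$, where $m_1 + m_2 = g - 2$ and $(g - 4)/3 \leq m_1 \leq m_2$. For $l \geq 0$ we have ({\it cf.}~\cite{MS86})
\begin{equation*}
h^0(K - lF) = \max(m_1 + 1 - l, 0) + \max(m_2 + 1 - l, 0).
\end{equation*}
By Lemma~\ref{conormal}, the space $A$ contains $A_1 := V(-2F_{\infty})\,dx$. This space has dimension $g - 4$, so it is a hyperplane in $A$. Its elements vanish at the ramification points of $x$. There are at least $g + 2$ such points, and they lie in distinct fibers.

If $p$ is a ramification point with fiber $F_p$, then $V(-2p) = V(-F_p)$. So for a sum $D$ of $l \leq m_1 + 1$ distinct ramification points, we have $\dim V(-2D) = g - 2l$. Equivalently, $V(-D) \to H^0(2K|_D)$ is onto. We apply Proposition~\ref{rank}~(i) with $l = 2$ and $l = 3$. The case $l = 2$ shows that
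\begin{equation} \label{twopoints}
\textrm{at most one ramification point is a base point of } A.
\end{equation}
The case $l = 3$ shows that $m_1 = 1$, since $\dim A|_D \leq 1$.

Put $m := m_2 = g - 3 \in \{2, 3, 4\}$. The curve lies on the Hirzebruch surface $\mathbb{F}_{m - 1}$ and has an affine equation
\begin{equation*}
G := f_3(x)y^3 + f_2(x)y^2 + f_1(x)y + f_0(x) = 0,
\end{equation*}
where $f_3, f_2, f_1, f_0$ have degrees at most $4 - m$, $3$, $m + 2$, $2m + 1$. With $\omega_0 := dx/G_y$, we have
\begin{equation*}
V = \big\{\big(h_0(x) + h_1(x)y\big)\omega_0 : \deg h_0 \leq m, \ \deg h_1 \leq 1\big\}.
\end{equation*}
The equation has $2m + 14$ coefficients and $\dim {\rm Aut}(\mathbb{F}_{m - 1}) = m + 4$. These curves thus have $m + 9$ moduli. For $m = 4$ this is less than $2g$, so $m \leq 3$.

Suppose that $m = 2$ and that the binary quadratic form $f_3$ has distinct zeros. We may take them to be finite. The directrix then meets $C$ in two points $r_1, r_2$ lying in distinct fibers, and ${\rm div}(\omega_0) = 2F_{\infty} + r_1 + r_2$. Let $p$ be a ramification point outside these two fibers, and put $D := r_1 + r_2 + p$. As $A_1 = \mathbb{C}\,\omega_0\,dx$ vanishes on $D$, we have $\dim A|_D \leq 1$. The forms $h_0(x)\omega_0$ with $h_0(x(p)) = 0$ vanish on $D$. Their derivatives are zero at $p$ and take arbitrary values at $r_1$ and $r_2$. Proposition~\ref{rank}~(i) then forces $A$ to vanish at $p$. There are at least $g$ choices of $p$, which contradicts (\ref{twopoints}).

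For both $m = 2$ and $m = 3$, the binary form $f_3$ therefore has a single zero. Moving it to $\infty$, we may take $f_3 = 1$. Such curves form an irreducible family with $2g$ moduli, so $G$ is a general equation with $f_3 = 1$. There are then three points over $x = \infty$. At these points $y$ has poles of orders $3, m - 1, m - 1$, and $\omega_0$ has zeros of orders $4, m, m$. Hence $\omega_0\,dy$ is holomorphic and has no zero at infinity. As $y$ is not a polynomial in $x$, Lemma~\ref{conormal} gives
\begin{equation*}
A = \big\{h_2(x)\,\omega_0\,dx : \deg h_2 \leq m - 2\big\} \oplus \mathbb{C}\,\omega_0\,dy.
\end{equation*}

The zeros of $\omega_0\,dy$ are the affine points with $G = G_x = 0$. They are simple: by varying the linear term of $f_0$ we make the curve $G_x = 0$ smooth, and by varying its constant term we make it transversal to $G = 0$. So there are $4g - 4$ distinct zeros. A non-zero element of
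\begin{equation*}
\Pi := \langle 1, x, \ldots, x^{m - 1}, y \rangle
\end{equation*}
has at most $2g - 2$ affine zeros on $C$. We can thus choose a set $D$ of $m + 1$ zeros of $dy$ on which no non-zero element of $\Pi$ vanishes.

We have $\dim V(-D) \geq 2$, and $dy = 0$ on $D$. By Proposition~\ref{rank}~(i), there are a non-zero $h = h_0(x) + h_1(x)y$ vanishing on $D$, and a polynomial $h_2(x)$ of degree at most $m - 2$, such that $\partial_xh = h_2$ on $D$. But $\partial_xh - h_2$ lies in $\Pi$, so it is zero. It follows that $h_1$ is constant and $\deg h_0 \leq m - 1$. Then $h \in \Pi$, and so $h = 0$. This is a contradiction.
\end{proof}

\subsection{\it General case} --- We now assume that $g \geq 5$ and that $C$ is not a plane quintic, and we derive a contradiction. We know that $C$ is not hyperelliptic, trigonal or bielliptic. The theorems of Martens and Mumford (\cite{ACGH85}, IV.5.1 and IV.5.2) then give
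\begin{equation} \label{mumford}
\dim W^1_d(C) \leq d - 4 \quad \textrm{for } d \leq g - 2.
\end{equation}

Recall that $\dim \Lambda = 2g - 3$, and that $\dim \Lambda_L \leq g - 2$ for every $L$. By Lemma~\ref{interp}, any $m \leq g - 2$ general points impose $2m$ conditions on $\Lambda$. Let $D$ be a general divisor of degree $g - 4$, and put
\begin{equation*}
M := K - D, \qquad \Lambda_0 := \Lambda(-D), \qquad A(-D) = \mathbb{C}a.
\end{equation*}
Then $\dim \Lambda_0 = 5$, and $\Lambda_0/\mathbb{C}a$ maps isomorphically onto $V(-D) = H^0(M)$. The differential $a$ is a general element of $A$. By Bertini's theorem, ${\rm div}(a)$ is the sum of the base divisor $B$ of $A$ and a reduced divisor that is disjoint from $B$ and contains $D$.

\subsection{\it Lemma} \label{dichotomy} --- (i) {\it No line subbundle of $E$ contains three independent sections of $\Lambda_0$.}

\smallskip
\noindent (ii) {\it One of the following holds:}

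\smallskip
\noindent \quad ($\alpha$) {\it there is a subspace $\Lambda_1 \subset \Lambda_0$ of dimension $4$ with $\Lambda_1 \wedge \Lambda_1 \subset aV$;}

\smallskip
\noindent \quad ($\beta$) {\it there is $s \in \Lambda_0 \setminus \mathbb{C}a$ with $s \wedge \Lambda_0 \subset aV$, and the image of $\wedge^2\Lambda_0$ in $H^0(3K)/aV$ has dimension $3$.}

\begin{proof}
(i) Suppose that for general $D$ there is such a subbundle. For general points $p$ and $q$, it contains the one-dimensional space $\Lambda(-D - p - q)$. The line subbundle spanned by this space is therefore independent of $p$ and $q$. By symmetry in the $g - 2$ points, it is a fixed subbundle $L$. Then $\Lambda_L$ contains a non-zero section through $g - 2$ general points. So $\dim \Lambda_L \geq g - 1$, which is impossible.

(ii) Let $\lambda \in H^0(3K)^*$ vanish on $aV$. The form $\lambda_D := \sum_{p \in D} \ev_p$ also vanishes on $aV$. So $\rho(\lambda + \mu\lambda_D) \leq g - 4$ for all $\mu \in \mathbb{C}$, and Lemma~\ref{bounds}~(i) gives
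\begin{equation*}
\rk(b_{\lambda} + \mu b_{\lambda_D}) \leq 2(g - 4) + 2.
\end{equation*}
The form $b_{\lambda_D}$ has rank $2(g - 4)$ and kernel $\Lambda_0$. For general $\mu$, the left-hand side is thus at least $2(g - 4) + \rk(b_{\lambda}|_{\Lambda_0})$. Hence $b_{\lambda}|_{\Lambda_0}$ has rank at most $2$.

These forms descend to the four-dimensional space $\Lambda_0/\mathbb{C}a$, where they make up a linear space of decomposable $2$-forms. By the description of linear spaces on the Pl\"ucker quadric, there are two possibilities. Either all the forms vanish on a common hyperplane, which is ($\alpha$). Or they are exactly the forms having a given vector in their kernel, which is ($\beta$).
\end{proof}

\subsection{\it Exclusion of {\rm (\texorpdfstring{$\alpha$}{alpha})}} --- We use an argument in the style of Paranjape and Ramanan \cite{PR88}. Wedge products of sections of $\Lambda_0$ vanish on $2D$, and $a$ has simple zeros on $D$. So in case ($\alpha$) we get a map $\wedge^2\Lambda_1 \to aH^0(M)$, from a space of dimension $6$ to one of dimension $4$. Every line in $\mathbb{P}(\wedge^2\Lambda_1)$ meets the Pl\"ucker quadric. The kernel therefore contains $s_1 \wedge s_2$ for two independent sections $s_1, s_2 \in \Lambda_1$.

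These sections generate an invertible subsheaf $N \subset E$ with $h^0(N) \geq 2$. Wedging with an element of $\Lambda_1$ and dividing by $a$ defines a linear map $\Lambda_1 \to {\rm Hom}(N, M)$. Its kernel consists of sections of the saturation of $N$, so it has dimension $2$ by Lemma~\ref{dichotomy}~(i). Hence $h^0(M - N) \geq 2$.

The degrees $d$ and $d'$ of $N$ and $M - N$ are at least $4$ and add up to $g + 2$. So both are at most $g - 2$. By (\ref{mumford}), line bundles $M$ admitting such a decomposition form a family of dimension at most $(d - 4) + (d' - 4) = g - 6$. But the bundles $K - D$ form a family of dimension $g - 4$. Thus ($\alpha$) fails for general $D$.

\subsection{\nn} We are left with case ($\beta$). Write $s = j^1\omega + \tilde{a}$, with $0 \neq \omega \in V(-D)$ and $\tilde{a} \in A$. Put $\Gamma := {\rm div}(a) - D$. Call a point $p$ of $\Gamma$ {\it good} if $\Lambda_0 \to E_p$ is onto, and {\it bad} otherwise. Let $\Gamma_{\rm good}$ be the part of $\Gamma$ supported at the good points. Let $\varphi$ be the map to projective space defined by $A$.

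\subsection{\it Lemma} \label{good} --- (i) {\it The section $s$ vanishes on $D + \Gamma_{\rm good}$, and $\deg(D + \Gamma_{\rm good}) \leq 2g - 3$.}

\smallskip
\noindent (ii) {\it The points of $B$ are good. Hence there are at least $2g - 1$ distinct bad points.}

\smallskip
\noindent (iii) {\it Let $p$ be a point of $\Gamma - B$ with $\varphi(p) = \varphi(p_1)$ for some $p_1 \in D$. If $h^0(2p + 2p_1) = 1$, then $p$ is good.}

\begin{proof}
(i) At a good point, $\Lambda_0$ generates $E$ and $s \wedge \Lambda_0$ is divisible by $a$. So $s$ vanishes on $\Gamma_{\rm good}$. If $s$ vanished on a divisor of degree at least $2g - 2$, this divisor would be ${\rm div}(\omega)$, and $s/\omega$ would split (\ref{jets}).

(ii) For $p \in B$, the evaluation $\Lambda \to E_p$ factors through a map $V \to E_p$. This map is onto, as $C$ is not hyperelliptic. Its kernel has dimension $g - 2$, so it meets $V(-D)$ in dimension $2$. Hence $V(-D) \to E_p$ is onto. The second claim follows from (i), because $\Gamma - B$ is reduced.

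(iii) The hypothesis says that $j^1V \to E_p \oplus E_{p_1}$ is onto. So $\Lambda(-p_1) \to E_p$ is onto. Since $A(-p_1)$ vanishes at $p$, this map factors through $\Lambda(-p_1)/A(-p_1) = V(-p_1)$. Its kernel there has dimension $g - 3$. The other $g - 5$ points of $D$ are general with respect to $p_1$ and $p$, so this kernel meets $V(-D)$ in dimension $2$. We conclude as in (ii).
\end{proof}

\subsection{\it Exclusion of {\rm (\texorpdfstring{$\beta$}{beta})}: end of proof} --- We distinguish three cases.

\medskip
\noindent {\it First case: $g = 5$.} Here $D = p_1$ is a single point and $A$ is a pencil. So Lemma~\ref{good}~(iii) applies to all points of $\Gamma - B$, and every bad point $p$ satisfies $h^0(2p + 2p_1) \geq 2$.

As $C$ is not hyperelliptic, trigonal or bielliptic, the system $|K - 2p_1|$ has no base points and maps $C$ birationally onto a plane sextic. The bad points are ramification points of this map. Each of them lowers the geometric genus by at least $1$, so there are at most $10 - 5 = 5$ of them. This contradicts Lemma~\ref{good}~(ii).

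\medskip
\noindent {\it Second case: $g \geq 6$ and $\varphi$ is birational onto its image.} The monodromy group of a general hyperplane section of $\varphi(C)$ is the full symmetric group (\cite{ACGH85}, III.1). So the pairs $(D, p)$ with $p \in \Gamma - B$ form an irreducible variety. Being bad is a closed condition, and bad points exist for general $D$. Hence all points of $\Gamma - B$ are bad.

It follows that $\Lambda_0 \wedge \Lambda_0 \subset aH^0(K + B)$. By ($\beta$), the quotient $H^0(K + B)/V$ has dimension at least $3$, so $\deg B \geq 4$. Both $s$ and $\tilde{a}$ vanish on $B$, and hence so does $j^1\omega$. This means that $\omega$ vanishes on $B + B_{\rm red}$.

Fix $B' \leq B + B_{\rm red}$ of degree $5$. We have $h^0(K - B' - D) \geq 1$ for general $D$, so $h^0(K - B') \geq g - 3$. By Riemann--Roch, $h^0(B') \geq 3$. Subtracting a variable point from $B'$ gives $\dim W^1_4 \geq 1$, against (\ref{mumford}).

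\medskip
\noindent {\it Third case: $g \geq 6$ and $\varphi$ is not birational onto its image.} The normalization of the image has genus $0$. So $\varphi$ factors through a map $x \colon C \to \mathbb{P}^1$ of degree $d \geq 4$. The divisor of any non-zero element of $A$ is $B$ plus a sum of fibers of $x$.

By (\ref{mumford}), there are only finitely many pencils of degree $4$. They have no base points, and each has finitely many ramification points. For general $p_1$, we thus have $h^0(2p + 2p_1) = 1$ for every $p$. By Lemma~\ref{good}, the section $s$ vanishes on $B$ and on the $g - 4$ fibers through the points of $D$, and
\begin{equation*}
\deg B + d(g - 4) \leq 2g - 3.
\end{equation*}
This forces $g = 6$, $d = 4$ and $\deg B \leq 1$. As $\deg 2K = 20$ is divisible by $4$, we get $B = 0$.

Let $x_1, x_2$ be the values of $x$ on $D$, and let $F_{\infty}$ be the fiber at infinity. Then $\omega = (x - x_1)(x - x_2)\omega_0$ with $\omega_0 \in V(-2F_{\infty})$. Since $K - 2F_{\infty}$ has degree $2$ and $C$ is not hyperelliptic, $\omega_0$ is independent of $D$ up to a scalar. The vanishing of $s$ on the fiber over $x_1$ says that
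\begin{equation*}
\tilde{a} = -(x_1 - x_2)\,\omega_0\,dx
\end{equation*}
on this fiber. Fix a non-zero $a_0 \in A$. As $\tilde{a}/a_0$ is a function of $x$, we see that $\omega_0\,dx/a_0$ is constant on the general fiber of $x$. Hence ${\rm div}(\omega_0\,dx)$ is a sum of fibers.

Now ${\rm div}(\omega_0\,dx) = R + R'$, where $R$ is the ramification divisor of $x$ and $R'$ is effective of degree $2$. A point of ramification index $i \geq 2$ has multiplicity $i - 1$ in $R$, and multiplicity divisible by $i$ in any sum of fibers. So it lies in $R'$. There are thus at most two ramification points, and $\deg R \leq 6$. But $\deg R = 18$ by the Hurwitz formula.

\medskip
All three cases are impossible. Therefore, if $g \geq 5$, then $C$ is a smooth plane quintic. This completes the proof of Theorem~\ref{main}, and with it the proofs of Theorems~A and~B. \qed

\medskip
\end{document}
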